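\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{\Large\bf A short proof of Spreer's bound for tight odd-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em We give a short proof of Spreer's inequality between the number of vertices and the middle Betti numbers of a tight $(\ell-1)$-connected $(2\ell+1)$-manifold. The average reduced Euler characteristic of a $k$-vertex induced sub-complex is a polynomial in $k$ of degree at most $2\ell+2$. Tightness gives $\ell+1$ of its roots, duality gives the others, and the inequality is read off from the factorisation.}

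\medskip
\noindent
\textbf{MSC 2020:} {\bf 57Q15}; 05E45

\medskip
\noindent
\textbf{Keywords:} tight triangulations, induced sub-complexes, Euler characteristic, Poincar\'e--Lefschetz duality

\section{Introduction}

A triangulation is tight if every homology class of every induced sub-complex survives in the whole complex. K\"uhnel and Lutz \cite{KL} conjectured that a tight triangulation of a manifold has the smallest possible number of faces in each dimension. One therefore expects the topology of a manifold to limit the size of its tight triangulations. For highly connected manifolds of odd dimension, Spreer proved the following bound of this kind.

\begin{theorem}[Spreer {\cite[Theorem 1.1]{Spreer}}]
\label{thm:main}
Suppose that $M$ is an $\F$-tight triangulation, with $n$ vertices, of a closed, $\F$-orientable, $(\ell-1)$-connected manifold of dimension $2\ell+1$. Writing $(a)_m=a(a+1)\cdots(a+m-1)$, we have
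\begin{equation}
\label{eq:main}
\beta_\ell(M,\F)=\beta_{\ell+1}(M,\F)\ \geq\
\left\lceil(-1)^{\ell+1}\,
\frac{(1-\lfloor n/2\rfloor)_{\ell+1}\,(1-\lceil n/2\rceil)_{\ell+1}}
{(\ell+1)!\;(1-n)_{\ell+1}}\right\rceil .
\end{equation}
\end{theorem}

In dimension three much more is now known: Bagchi, Datta and Spreer \cite{BDS} showed that tightness forces $(n-4)(n-5)=20\,\beta_1(M,\F)$. Their argument rests on the structure of triangulated two-spheres. For general $\ell$, the only earlier proof of Theorem~\ref{thm:main} we know of is the original one. It bounds the homology of the hypersurfaces, called slicings, which separate $k$ vertices from the rest, and averages their Euler characteristics. The average is then evaluated by means of the Upper Bound Theorem for manifolds, a formula for the face numbers of cyclic polytopes, and the Chu--Vandermonde and Pfaff--Saalsch\"utz identities.

\medskip
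We keep Spreer's idea of averaging over sets of $k$ vertices, but apply it directly to induced sub-complexes. The new observation is that the average never has to be summed: it is a polynomial in $k$ whose roots are all known in advance, and the numerator in \eqref{eq:main} is the product of the corresponding linear factors. Slicings, the Upper Bound Theorem, cyclic polytopes and hypergeometric identities all drop out, and no face number is ever computed. Beyond basic homology theory we use only Poincar\'e--Lefschetz duality.

\section{Preliminaries}

\subsection{Triangulations and tightness}

Let $M$ be a finite simplicial complex with vertex set $V$, let $n=|V|$, and let $f_i$ be the number of its $i$-dimensional faces. For $W\subseteq V$, the {\em induced sub-complex} $M[W]$ consists of the faces with all their vertices in $W$. Homology and cohomology are taken over a fixed field $\F$. We write $\beta_i$ and $\tilde\beta_i$ for the ordinary and reduced Betti numbers, and $\chi$ for the Euler characteristic, so that $\chi(M[\emptyset])=0$.

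\begin{definition}[Tightness \cite{Kuehnel}]
The complex $M$ is {\em $\F$-tight} if it is connected and inclusion induces an injection $H_i(M[W])\to H_i(M)$ for every $W\subseteq V$ and every $i$.
\end{definition}

In particular, a tight complex satisfies $\tilde\beta_i(M[W])\leq\tilde\beta_i(M)$ for all $i$ and all non-empty $W$.

\subsection{Duality}

Now let $M$ triangulate a closed, connected, $\F$-orientable manifold of odd dimension $d$. Since $M$ has more than one $d$-face, $n\geq d+2$.

Poincar\'e--Lefschetz duality \cite[Theorem VI.8.3]{Bredon} states that $H^i(M,A)\cong H_{d-i}(|M|\setminus|A|)$ for every sub-complex $A$. For $A=M[W]$, the space $|M|\setminus|A|$ deformation retracts onto $M[V\setminus W]$: shrink the barycentric coordinates belonging to $W$ to zero and rescale the others. Hence
\begin{equation}
\label{eq:duality}
H^i(M,M[W])\ \cong\ H_{d-i}(M[V\setminus W])\qquad\text{for all }W\subseteq V .
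\end{equation}
We need three standard consequences.
\begin{enumerate}
\item[(D1)] $\beta_i(M)=\beta_{d-i}(M)$, and so $\chi(M)=0$. This is the case $W=\emptyset$.
\item[(D2)] $\chi(M[W])=\chi(M[V\setminus W])$. Indeed, the alternating sum of dimensions in \eqref{eq:duality} reads $\chi(M)-\chi(M[W])=-\chi(M[V\setminus W])$.
\item[(D3)] $H_d(M[W])=0$ for $W\neq V$. Indeed, this group is isomorphic to $H^0(M,M[V\setminus W])$, and $M$ is connected.
\end{enumerate}

\section{The average Euler characteristic in odd dimensions}

The first ingredient of the proof holds whether or not $M$ is tight.

\begin{prop}
\label{prop:average}
Let $M$ be an $n$-vertex triangulation of a closed, connected, $\F$-orientable manifold of odd dimension $d$. There is a polynomial $p$ of degree at most $d+1$ such that, for $k=0,\ldots,n$, the value $p(k)$ is the average of $1-\chi(M[W])$ over all $k$-element sets $W\subseteq V$. It satisfies $p(0)=1$ and $p(k)=p(n-k)$.
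\end{prop}

\begin{proof}
A face with $j$ vertices lies in a uniformly random $k$-element set with probability $\binom kj/\binom nj$. So we may take
\[
p(x)\ =\ 1+\sum_{j=1}^{d+1}(-1)^j f_{j-1}\,\frac{\binom xj}{\binom nj}.
\]
Clearly $p(0)=1$, and $p(k)=p(n-k)$ follows from (D2).
\end{proof}

Proposition~\ref{prop:average} is the counterpart for induced sub-complexes of \cite[Proposition 4.1]{Spreer}; the average over slicings considered there equals $2-2p(k)$. Related averages, with other weights on the vertex sets, have been studied by Swartz \cite{Swartz}, Salepci and Welschinger \cite{SW}, Codenotti, Santos and Spreer \cite{CSS}, and Knill \cite{Knill}. The symmetry of $p$ is a form of Klee's Dehn--Sommerville relations \cite{Klee}.

\section{$(\ell-1)$-connected $(2\ell+1)$-manifolds}

From here on, $M$ is as in Theorem~\ref{thm:main} and $d=2\ell+1$. Tightness enters only through the next lemma.

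\begin{lemma}
\label{lem:tight}
For every non-empty proper subset $W$ of $V$,
\[
(-1)^{\ell+1}\bigl(1-\chi(M[W])\bigr)\ \leq\ \beta_\ell(M),
\]
and the left-hand side is zero if $|W|\leq\ell+1$.
\end{lemma}

\begin{proof}
Since $M$ is $(\ell-1)$-connected, $\tilde\beta_i(M)=0$ for $i<\ell$, and by (D1) also for $\ell+1<i<d$. By tightness the same holds for $M[W]$, and $\tilde\beta_d(M[W])=0$ by (D3). Therefore
\begin{equation}
\label{eq:two}
(-1)^{\ell+1}\bigl(1-\chi(M[W])\bigr)\ =\ \tilde\beta_\ell(M[W])-\tilde\beta_{\ell+1}(M[W]).
\end{equation}
By tightness again, this is at most $\beta_\ell(M)$. If $|W|\leq\ell+1$, then $M[W]$ is an $\ell$-simplex or has dimension less than $\ell$. In either case both terms on the right of \eqref{eq:two} vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equality $\beta_\ell(M)=\beta_{\ell+1}(M)$ is part of (D1). Let $p$ be the polynomial of Proposition~\ref{prop:average}. By Lemma~\ref{lem:tight} it vanishes at $1,\ldots,\ell+1$, and by symmetry also at $n-1,\ldots,n-\ell-1$. These $2\ell+2$ roots are distinct because $n\geq 2\ell+3$. Since $\deg p\leq 2\ell+2$ and $p(0)=1$, we conclude that
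\begin{equation}
\label{eq:product}
p(x)\ =\ \frac{(1-x)_{\ell+1}\,(1-n+x)_{\ell+1}}{(\ell+1)!\;(1-n)_{\ell+1}} .
\end{equation}
Averaging the inequality of Lemma~\ref{lem:tight} over all $k$-element sets gives
\[
\beta_\ell(M)\ \geq\ (-1)^{\ell+1}p(k)\qquad\text{for }0<k<n .
\]
Take $k=\lfloor n/2\rfloor$, so that $n-k=\lceil n/2\rceil$. As $\beta_\ell(M)$ is an integer, \eqref{eq:main} follows.
\end{proof}

\begin{remark}[The gap in the inequality]
Let $\ell\geq1$. By tightness, the long exact sequence of the pair $(M,M[W])$ breaks into short exact sequences. Thus \eqref{eq:duality} gives $\beta_\ell(M)=\beta_\ell(M[W])+\beta_{\ell+1}(M[V\setminus W])$, an identity which appears in work of Kishimoto, Stanley and Valenzuela Ruiz \cite[Lemma 3.1]{KSV}. Combining it with \eqref{eq:two} and \eqref{eq:product} yields, for $0<k<n$,
\[
\beta_\ell(M)\ =\ \frac{\binom{k-1}{\ell+1}\binom{n-k-1}{\ell+1}}{\binom{n-1}{\ell+1}}
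\ +\ \frac{1}{\binom nk}\sum_{|W|=k}\Bigl(\beta_{\ell+1}(M[W])+\beta_{\ell+1}(M[V\setminus W])\Bigr).
\]
For $k=\lfloor n/2\rfloor$ the first term is the bound in \eqref{eq:main} before rounding, so the second term is exactly what the estimate discards.
\end{remark}

\begin{remark}[Comparison with pure resolutions]
Formula \eqref{eq:product} also holds for the boundary of a cyclic $(2\ell+2)$-polytope, because there every set of at most $\ell+1$ vertices spans a face. By Hochster's formula, the numbers $\binom nk|p(k)|$ are then graded Betti numbers of the Stanley--Reisner ring. In that setting the product form is classical, see Schenzel \cite{Schenzel} and Herzog and K\"uhl \cite{HK}. Determining $p$ from its roots is an elementary analogue of the way in which Herzog and K\"uhl determine the Betti numbers of a pure resolution from its degrees. None of these results is used above.
\end{remark}

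\end{document}
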